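\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ee}{\mathbf e}
\renewcommand{\phi}{\varphi}

\title{Sharp heat kernel estimates across the cut locus\\ on surfaces of revolution and on ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove matching upper and lower bounds for the heat kernel, uniform in both points and in $0<t\le1$, on two classes of manifolds. The first consists of all two-spheres of revolution that are symmetric about the equator and have monotone curvature from pole to equator; no nondegeneracy is assumed. The second consists of all ellipsoids, of any dimension and with arbitrary axes. The bounds contain the $t^{-5/4}$ law of Barilari and Jendrej at equatorial points, and the estimate of Nowak, Sj\"ogren and Szarek on round spheres. On an ellipsoid they give the exponent at every pair of points.
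\end{abstract}

\section{Introduction}

Let $M$ be a compact Riemannian manifold of dimension $n$, let $p_t$ be the kernel of $e^{t\Delta}$, and write $d=d(x,y)$. By Varadhan's formula \cite{V}, $4t\log p_t(x,y)\to-d^2$ as $t\to0$. The remaining factor $e^{d^2/4t}p_t(x,y)$ is sensitive to the cut locus. Its order is $t^{-n/2}$ away from the cut locus and never exceeds $t^{-n+1/2}$ \cite{Mo,Hsu}. It is at least $t^{-n/2-1/4}$ when $x$ and $y$ are conjugate along a minimizing geodesic \cite{BBN}.

For a fixed pair of points, Molchanov's method expresses this factor as a Laplace integral whose phase is the hinged energy $\frac12(d(x,\cdot)^2+d(\cdot,y)^2)$; see \cite{Mo,BBN,NS}. To use it one must know the singularity of the phase. Barilari, Boscain, Charlot and Neel \cite{BBCN} determined it for generic metrics with a fixed base point in dimension at most five. They also constructed metrics on $S^2$ with each exponent $\frac32-\frac1{2k}$, $k\geq3$.

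Bounds that are sharp for all pairs at once are much rarer. On the unit sphere, Nowak, Sj\"ogren and Szarek \cite{NSS1} proved
\begin{equation}\label{eq:nss}
p_t(x,y)\asymp t^{-n/2}(t+\pi-d)^{-(n-1)/2}e^{-d^2/4t},
\end{equation}
and they extended this to compact symmetric spaces of rank one \cite{NSS2}. Here $\asymp$ means that the ratio of the two sides lies between positive constants independent of $x$, $y$ and $t\in(0,1]$. On general compact manifolds one still works with the two unmatched bounds above; see \cite{CNO} for a recent application.

The simplest inhomogeneous examples are the two-spheres of revolution, with metric $dr^2+m(r)^2d\theta^2$, $0\le r\le2a$, and curvature $K=-m''/m$. Assume that $m(2a-r)=m(r)$. We call $M$ \emph{oblate} if $K$ is non-decreasing on $[0,a]$, and \emph{prolate} if it is non-increasing there.

\begin{theorem}[see \cite{ST}]\label{t:ST}
The cut locus of a point other than a pole is a point or a subarc of the antipodal parallel if $M$ is oblate, and of the opposite meridian if $M$ is prolate.
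\end{theorem}

\begin{theorem}[see \cite{BJ}]\label{t:BJ}
Let $M$ be oblate with $K''(a)\ne0$, let $x$ lie on the equator, and let $y$ be a cut-conjugate point of $x$. Then $p_t(x,y)=(C+o(1))\,t^{-5/4}e^{-d^2/4t}$ with $C>0$.
\end{theorem}

In \cite{BJ} the symmetry is required only near the equator; see Remark \ref{r:local}. We remove the restrictions on $x$, on $y$, on $K''(a)$ and on the direction of monotonicity, and we obtain a uniform estimate.

Given $x$ and $y$, let $w$ be the initial unit velocity of any minimizing geodesic from $x$ to $y$. Let $\tau(w)$ be its cut time, and put
\[
\rho=\tau(w)-d\ \ge0 .
\]
Let $U$ be the unit field $\partial_\theta/m$ in the oblate case and $\partial_r$ in the prolate case. Let $\eta_0\in[0,\pi]$ be the angle between $w$ and $U$. For $\eta\in[0,\pi]$, let $L(\eta)$ be the length of the arc of the cut locus of $x$ between the cut points of the directions at angles $\eta$ and $\eta_0$ with $U$. If $x$ is a pole, $L=0$ and $U$ is any unit vector.

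\begin{theorem}\label{t:surf}
On every oblate or prolate two-sphere of revolution,
\begin{equation}\label{eq:gen}
p_t(x,y)\asymp\frac{e^{-d^2/4t}}{t^{3/2}}\ \operatorname{meas}\big\{\eta\in[0,\pi]:\ |\cos\eta-\cos\eta_0|\,L(\eta)+\rho(\eta-\eta_0)^2\le t\big\}.
\end{equation}
The closed formula
\begin{equation}\label{eq:closed}
p_t(x,y)\asymp\frac{e^{-d^2/4t}}{t\,\sqrt{t+\rho+m(x)\sqrt t+m(x)^2\sin^2\eta_0}}
\end{equation}
holds if and only if $M$ satisfies the following condition.
\begin{itemize}
\item[(N)] Either $M$ is oblate and $K''(a)\ne0$, or $M$ is prolate and $K$ is not constant on the polar cap of radius $\pi/(2\sqrt{K(0)})$.
\end{itemize}
\end{theorem}

Formula \eqref{eq:closed} interpolates between the exponent $1$ at ordinary points, $5/4$ at the ends of a cut locus, and $3/2$ at a pair of poles.

\begin{corollary}\label{c:surf}
Suppose $x$ is not a pole, and let $y$ be the cut point of $x$ in the direction $\pm U$.
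\begin{itemize}
\item[(i)] If (N) holds, or if $M$ is oblate and $K(x)<K(a)$, then $p_t(x,y)=(C+o(1))\,t^{-5/4}e^{-d^2/4t}$ with $C>0$.
\item[(ii)] If $M$ is oblate and $x$ lies on the equator, then
\[
p_t(x,y)\asymp t^{-3/2}\,\eps(t)\,e^{-d^2/4t},\qquad \eps(t)=\sup\{\eps\le a:\ \eps^2(K(a)-K(a-\eps))\le t\}.
\]
If $K(a)-K(r)$ vanishes to order $2k$ at $r=a$, then $p_t(x,y)=(C+o(1))\,t^{-\frac32+\frac1{2k+2}}e^{-d^2/4t}$ with $C>0$.
\end{itemize}
\end{corollary}

The main example in \cite{BJ} is the oblate ellipsoid of revolution. For ellipsoids we need neither rotational symmetry nor dimension two.

\begin{theorem}\label{t:ell}
Let $M\subset\R^{n+1}$, $n\ge2$, be any ellipsoid. Let $\mathsf S_x$ be its positive definite shape operator at $x$, and $\kappa_x$ the largest principal curvature. Put $A=(\kappa_x+\rho)\,\mathrm{Id}-\mathsf S_x$, and let $\lambda$ be the positive root of
\begin{equation}\label{eq:lambda}
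\lambda^2\ip{(A+\lambda)^{-1}w}{w}=t .
\end{equation}
Then
\begin{equation}\label{eq:ell}
p_t(x,y)\asymp\frac{\lambda\,e^{-d^2/4t}}{t^{(n+1)/2}\sqrt{\det(A+\lambda)}} .
\end{equation}
The constants depend only on $n$ and on positive lower and upper bounds for the semi-axes.
\end{theorem}

On a round sphere $A=\rho\,\mathrm{Id}$, and \eqref{eq:ell} reduces to \eqref{eq:nss}.

\begin{corollary}\label{c:ell}
On an ellipsoid, let $k$ be the multiplicity of $\kappa_x$ and $T$ its eigenspace. Then $p_t(x,y)=(C+o(1))\,t^{-\alpha}e^{-d^2/4t}$ with $C>0$, where
\[
\alpha=\frac n2\ \text{ if }\rho>0,\qquad
\alpha=\frac n2+\frac{k-1}2\ \text{ if }\rho=0,\ w\not\perp T,\qquad
\alpha=\frac n2+\frac k4\ \text{ if }\rho=0,\ w\perp T .
\]
\end{corollary}

In particular, on a triaxial ellipsoid in $\R^3$ the exponent is $5/4$ at both ends of the cut locus of every non-umbilic point.

The location of the cut locus is taken from Sinclair and Tanaka \cite{ST} and from Itoh and Kiyohara \cite{IK}. The new step is a global two-sided estimate for the excess $d(x,z)+d(z,y)-d(x,y)$. To bound the excess from below, we slide one endpoint along the cut locus of the other. The excess then decreases at a controlled rate, and it cannot become negative. No normal form is needed, and this is why the constants stay bounded when singularities merge.

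\subsection{Structure of the paper}
Section \ref{s:prel} reduces the heat kernel to the excess at cut points, and describes the cut points of a two-sphere of revolution. Theorem \ref{t:surf} is proved in Section \ref{s:surf} and Theorem \ref{t:ell} in Section \ref{s:ell}, each with its corollary. Appendix \ref{a:int} estimates an integral over the sphere.

\section{Preliminary material}\label{s:prel}

\subsection{The excess and the heat kernel}

In this subsection $M$ is any compact manifold, and $\iota>0$ is a lower bound for its injectivity radius. For $v$ in the unit sphere $S_xM$, we write $\gamma_v$ for the geodesic with initial velocity $v$, and $\Psi(v)=\gamma_v(\tau(v))$ for its cut point. The cut time is continuous in $v$ and in the metric, and $x$ is the cut point of $\Psi(v)$ along the reversed geodesic. The letters $c$ and $C$ denote positive constants that may change from line to line. We use three standard facts.
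\begin{itemize}
\item[(F1)] The pairs $(\gamma_v(s),\gamma_v(s'))$ with $s\ge\iota/16$ and $s+\iota/16\le s'\le\tau(v)$ form a compact set of pairs off the cut locus. Hence $d$ is smooth, with bounded derivatives, on a fixed neighborhood of this set.
\item[(F2)] On compact sets of pairs off the cut locus, the diagonal included, $p_t\asymp t^{-n/2}e^{-d^2/4t}$ \cite{Mo,Hsu}.
\item[(F3)] For every $\eps>0$ and $t\le1$, $p_t\le C_\eps t^{-n/2}e^{-d^2/(4+\eps)t}$ \cite{LY}.
\end{itemize}
These facts, and hence the next two lemmas, are uniform when the metric ranges over a $C^\infty$-compact family. For (F2) this is seen from the usual proof by a cut-off parametrix, Duhamel's formula and (F3).

The \emph{excess} is
\[
\E_{x,y}(z)=d(x,z)+d(z,y)-d(x,y)\ge0 .
\]
It does not increase when $z$ moves towards $x$, or towards $y$, along a minimizing geodesic. Put $I=[\iota/8,3\iota/8]$. The first lemma is a form of Molchanov's method.

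\begin{lemma}\label{l:laplace}
Let $d\ge\iota/2$. Suppose that $\Phi_1(v)\le\E_{x,y}(\gamma_v(R))\le\Phi_2(v)$ for all $v\in S_xM$ and $R\in I$. Then
\[
c\int_{S_xM}e^{-C\Phi_2/t}\,dv\ \le\ t^{n-1/2}e^{d^2/4t}p_t(x,y)\ \le\ C\int_{S_xM}e^{-c\Phi_1/t}\,dv .
\]
\end{lemma}

\begin{proof}
Put $s=\iota/(4d)\in[c,1/2]$ and write $p_t(x,y)=\int p_{st}(x,z)p_{(1-s)t}(z,y)\,dz$. With $R=d(x,z)$ and $\E=\E_{x,y}(z)$,
\[
H(z):=\frac{R^2}s+\frac{d(z,y)^2}{1-s}-d^2=\E(2d+\E)+\frac{(R-\iota/4-s\E)^2}{s(1-s)}\asymp\E+(R-\iota/4)^2 .
\]
By compactness and (F1), there is $h_0>0$ such that on $\{H\le h_0\}$ we have $R\in I$ and (F2) applies to both factors. By (F3), the rest of $M$ contributes $O(e^{-(d^2+h_0/2)/4t})$.

The function $H$ is Lipschitz and vanishes somewhere, so $\int e^{-H/4t}dz\ge ct^n$. The remainder is therefore negligible, and
\[
t^ne^{d^2/4t}p_t(x,y)\asymp\int_{\{R\in I\}}e^{-H/4t}\,dz .
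\]
This holds for small $t$, and then for all $t\le1$ by compactness. Pass to polar coordinates and integrate in $R$.
\end{proof}

\begin{lemma}\label{l:rho}
Let $d\ge\iota/2$, $\bar y=\Psi(w)$, $R\in I$ and $z=\gamma_v(R)$. Then
\[
\E_{x,y}(z)\asymp\E_{x,\bar y}(z)+\rho|v-w|^2 .
\]
\end{lemma}

\begin{proof}
For $d\le s\le\tau(w)$ put $E(s)=R+d(z,\gamma_w(s))-s$. Almost everywhere $E'(s)=-(1-\cos\alpha(s))$, where $\alpha(s)$ is the angle at $\gamma_w(s)$ between $\gamma_w$ and a minimizing geodesic from $z$. By (F1), $\alpha\le C|v-w|$. This gives the upper bound.

The lower bound is trivial if $E(d)>\iota/16$. Otherwise $E(s)\le\iota/16$ for all $s$. Follow the two geodesics backwards from $\gamma_w(s)$ for the time $s-R+E(s)$. They reach $\gamma_v(R)$ and $\gamma_w(R-E(s))$. The distance between these points is at most $C\alpha(s)$ and at least $c|v-w|$. Hence $\alpha\ge c|v-w|$, and the lower bound follows by integration.
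\end{proof}

\begin{remark}\label{r:limit}
For fixed $x\ne y$, Molchanov's formula \cite{Mo,NS} reads $p_t(x,y)=(1+o(1))\,t^{-n}\int e^{-h/t}\psi\,dz$. Here $h$ is the hinged energy, $\psi$ is smooth and positive, and the integral is over a neighborhood of the midpoints of minimizing geodesics. It upgrades a bound $e^{d^2/4t}p_t\asymp t^{-\alpha}$ to $(C+o(1))t^{-\alpha}$ in two situations.

First, if $M$ is analytic, then $t^{-n}\int e^{-(h-\min h)/t}\psi\,dz$ is asymptotic to some $Ct^{-\beta}|\log t|^j$ \cite{AGV}. The bound forces $\beta=\alpha$ and $j=0$.

Second, let $n=2$ and $\alpha<3/2$, and let the minimizer be unique. The splitting lemma gives $h=\min h+z_1^2+g(z_2)$ in suitable coordinates. The bound prevents $g$ from being flat, and Laplace's method applies.
\end{remark}

\subsection{Two-spheres of revolution}

Let $M$ be oblate or prolate, and put $b=m(a)$. Along a unit speed geodesic the Clairaut constant $\nu=m^2\dot\theta$ is conserved, and $\dot r^2=1-\nu^2/m^2$. The cut locus of a pole is the other pole, so the cut locus of any other point contains no pole.

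\begin{proposition}\label{p:cut}
Suppose $x$ is not a pole, and let $\zeta\in[-1,1]$. The unit vectors $v$ at $x$ with $\ip vU=\zeta$ have the same cut point. Let $P(x,\zeta)$ be its arclength coordinate on the antipodal parallel or opposite meridian, increasing in the direction $U$ and lifted to a continuous real function. Let $\tilde\zeta(x,\zeta)$ be the inner product of $U$ with the velocity at the cut point.
\begin{itemize}
\item[(a)] We have $\tilde\zeta=1$ at one end of $[-1,1]$ and $\tilde\zeta=-1$ at the other. The function $P$ is non-decreasing as $\zeta$ moves from the first end to the second.
\item[(b)] We have $|\partial_\zeta P|\le Cm(x)^2$ and $|\partial_\zeta\tilde\zeta|\le C$. Moreover, $P$ is $C$-Lipschitz in $x$ along the integral curves of $U$.
\item[(c)] Under (N), $|\partial_\zeta P|\asymp m(x)^2$. The same holds, with constants depending on $x$, if $M$ is oblate and $K(x)<K(a)$.
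\end{itemize}
\end{proposition}

\begin{proof}[Proof in the oblate case]
We use the half period function, as in \cite{ST,BCST,BJ}. By Gauss--Bonnet, $K(a)>0$. Since $m''=-Km$, $m'(0)=1$ and $m'(a)=0$, it follows that $m'>0$ on $[0,a)$. By evenness at $r=0$ and $r=a$, the curvature is a smooth non-decreasing function $k(X)$ of $X=m^2\in[0,b^2]$. The condition $K''(a)\ne0$ means $k'(b^2)>0$. Put
\[
f(X)=\Big(\int_0^1k(X+s(b^2-X))\,ds\Big)^{-1/2}.
\]
From $d(m'^2)=-K\,d(m^2)$ we get $m'^2=(b^2-m^2)/f^2$. Thus $f$ is smooth, positive and non-increasing, with $f(0)=b$. For $X<b^2$, we have $f'(X)<0$ exactly when $k$ is not constant on $[X,b^2]$. Also $f'(b^2)<0$ exactly when $K''(a)\neq0$.

Write $m=b\sin\psi$, so that $dr=f\,d\psi$. Along a geodesic we then have
\[
\cos\psi=\sqrt{1-\nu^2/b^2}\,\sin\sigma,\qquad ds=f\,d\sigma,\qquad m^2=X_\sigma:=b^2\cos^2\sigma+\nu^2\sin^2\sigma .
\]
When $\sigma$ increases by $\pi$, the geodesic reaches the antipodal parallel of its starting point. This takes the time $T(\nu)=\int_0^\pi f(X_\sigma)\,d\sigma$, and the longitude changes modulo $2\pi$ by
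\[
\phi(\nu)=\pi+\nu\int_0^\pi\frac{f(X_\sigma)-b}{X_\sigma}\,d\sigma .
\]
Here we used $\int_0^\pi b|\nu|X_\sigma^{-1}d\sigma=\pi$. The function $\phi$ is smooth on $[-b,b]$ and $\phi-\pi$ is odd. Also $\phi'(0)\le0$, with equality only if $K$ is constant. For $\nu>0$, the substitution $\tan\vartheta=(\nu/b)\tan\sigma$ gives
\begin{equation}\label{eq:phi}
\phi(\nu)=\frac1b\int_0^\pi f(X)\,d\vartheta,\qquad\frac1X=\frac{\cos^2\vartheta}{b^2}+\frac{\sin^2\vartheta}{\nu^2}.
\end{equation}
In this integral $X$ ranges over $[\nu^2,b^2]$, and $\partial_\nu X>0$ for $0<\vartheta<\pi$. Hence $\phi'\le0$ and $0<\phi<2\pi$. If $K(x)<K(a)$, then $\phi'<0$ on $[-m(x),m(x)]$. If $K''(a)\ne0$, then $\phi'<0$ on $[-b,b]$.

We check that the cut time is $T(\nu)$. By continuity we may take $x$ off the equator and $|\nu|<m(x)$. The two geodesics from $x$ with constant $\nu$ meet at time $T(\nu)$, so neither minimizes beyond it. Such a geodesic meets the antipodal parallel earlier only if $r$ is monotone up to that time. Its longitude has then changed by $\int|\nu|\,dr/(m\sqrt{m^2-\nu^2})$ in absolute value. This is less than $\phi(m(x))$, the value of the same integral at $\nu=m(x)$. But $\phi(m(x))\le\phi(\nu)\le2\pi-\phi(m(x))$. So a minimizing geodesic to the point of longitude $\theta(x)+\phi(\nu)$ is a half period arc, with a constant $\nu'$ such that $\phi(\nu')=\phi(\nu)$. Since $\phi$ is monotone and $T'=\nu\phi'$ by the first variation formula, $T(\nu')=T(\nu)$. This proves the claim.

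Therefore $P=m(x)\big(\theta(x)+\phi(m(x)\zeta)\big)$ and $\tilde\zeta=\zeta$, which gives (a)--(c).
\end{proof}

\begin{proof}[Proof in the prolate case]
The first assertion follows from Theorem \ref{t:ST} by reflection in the meridian of $x$. Put
\[
q=\frac{1-m'^2-Km^2}{m^4}=-\frac1{m^4}\int_0^rK'm^2\,dr .
\]
This is a smooth function on $M$, symmetric about the equator, and $q\ge0$. Away from the poles, it vanishes only on the closed polar caps on which $K\equiv K(0)$.

Take $\theta(x)=0$ and $Y=m\sin\theta$. Along a geodesic, $\dot\theta=\nu/m^2$ and $\ddot r=\nu^2m'/m^3$, and these give $\ddot Y+(K+\nu^2q)Y=0$. Define $u$ and $J$ along the geodesic by
\[
\ddot u+(K+\nu^2q)u=0,\qquad\ddot J+KJ=0,\qquad u(0)=J(0)=0,\qquad\dot u(0)=\dot J(0)=1 .
\]
If $\nu\ne0$, Theorem \ref{t:ST} and the reflection show that the cut time is the first time at which $|\theta|=\pi$. This is the first positive zero of $u=m(x)Y/\nu$. By continuity, the cut time is the first positive zero of $u$ for every geodesic. Hence $\tau$, the cut point $y$ and the final velocity are smooth functions on the compact unit tangent bundle. This gives the Lipschitz bound in (b). It also gives $m(x)/m(y)=|\dot u(\tau)|\asymp1$.

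Integrating $(u\dot J-\dot uJ)^{\displaystyle\cdot}=\nu^2quJ$, we find
\[
J(\tau)=g\,\nu^2,\qquad g=\frac1{|\dot u(\tau)|}\int_0^\tau quJ\,ds\in[0,C].
\]
Let $\eta,\tilde\eta\in(0,\pi)$ be the initial and final angles with $U$. Then $|\nu|=m(x)\sin\eta=m(y)\sin\tilde\eta$. As $\eta$ varies, $y$ moves along the meridian, and its velocity has component $J(\tau)\ge0$ normal to the geodesic. So $P$ is monotone and $|\partial_\eta P|\sin\tilde\eta=J(\tau)$, that is,
\[
|\partial_\zeta P|=g\,m(x)m(y).
\]
Also $|\partial_\zeta\tilde\zeta|=|\partial_\eta\tilde\eta|\sin\tilde\eta/\sin\eta\le C$. The meridian from $x$ through the pole $r=0$ arrives with velocity $U$, at the point of the cut locus where $r$ is smallest. The meridian through the other pole arrives with velocity $-U$. This proves (a) and (b).

Assume (N), and suppose $g=0$ for some geodesic. Up to its cut time, this geodesic lies in a cap of constant curvature $K(0)$ and of radius less than $\pi/(2\sqrt{K(0)})$. Its cut time is then $\pi/\sqrt{K(0)}$. This exceeds the diameter of the cap, which is impossible. So $g\ge c$ by compactness, and (c) follows.
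\end{proof}

\section{Proof of Theorem \ref{t:surf}}\label{s:surf}

\subsection{The excess at a cut point}

Fix $x$, not a pole, and $w\in S_xM$. Put $\zeta_0=\ip wU$ and
\[
\beta(\zeta)=|\zeta-\zeta_0|\,|P(x,\zeta)-P(x,\zeta_0)| .
\]

\begin{proposition}\label{p:exc2}
There is $\eps>0$, depending only on $M$, with the following property. If $y=\Psi(w)$, $R\in I$, $z=\gamma_v(R)$ and $\zeta_1=\ip vU$, then
\[
c\,\beta\big(\zeta_0+\eps(\zeta_1-\zeta_0)\big)\le\E_{x,y}(z)\le C\beta(\zeta_1).
\]
\end{proposition}

\begin{proof}
Write $m=m(x)$. On the integral curves of $U$ through $x$ and $y$ we have $|\nabla_UU|\le C/m$. In the prolate case this derivative is zero.

\emph{Upper bound.} Let $y_\zeta$ be the cut point with coordinate $P(x,\zeta)$, and put $G(\zeta)=\E_{x,y_\zeta}(z)$. Then $G(\zeta_1)=0$, and almost everywhere
\[
G'=(\xi-\tilde\zeta)\,\partial_\zeta P,\qquad\xi=\ip{\nabla d(z,\cdot)}U(y_\zeta).
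\]
At $\zeta_1$ we have $\xi=\tilde\zeta$. For $|\zeta-\zeta_1|\le c$, (F1) and Proposition \ref{p:cut}(b) give $|\partial_\zeta\xi|\le(C/m)\,m^2\le C$. Hence $|\xi-\tilde\zeta|\le C|\zeta-\zeta_1|$. For $|\zeta-\zeta_1|>c$ this inequality is trivial. Since $P$ is monotone, integration gives $G(\zeta_0)\le C\beta(\zeta_1)$.

\emph{Lower bound.} Moving $z$ towards $x$, we may assume $R=\iota/8$. Suppose $\delta=\zeta_1-\zeta_0>0$; the other case is the same with $-U$ in place of $U$. Put $\zeta'=\zeta_0+\eps\delta$.

Consider the geodesics from $y$ to its cut points $x'$. These points lie on the integral curve of $U$ through $x$. Let $s$ be the arclength coordinate of $x'$, with $s=0$ at $x$. Let $\zeta$ be the inner product of $U$ with the initial velocity of the reversed geodesic, from $x'$ to $y$. Start from the given geodesic, for which $s=0$ and $\zeta=\zeta_0$. By Proposition \ref{p:cut}(a) applied at $y$, we can vary it so that $s$ is non-decreasing and $\zeta$ ends at $1$. Stop the first time that $\zeta=\zeta'$ or $s=\eps m\delta$, and let $s_*$ be the value of $s$ at that time.

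Let $\xi$ be the inner product of $U$ with the unit vector at $x'$ pointing to $z$. By the first variation formula, the function $F=\E_{x',y}(z)$ satisfies $dF=-(\xi-\zeta)\,ds$. Until we stop, $\xi\ge\zeta_1-Cs/m\ge\zeta_1-C\eps\delta$ and $\zeta\le\zeta'$. So $\xi-\zeta\ge\delta/2$ if $\eps$ is small. Since $F\ge0$ at the end,
\[
\E_{x,y}(z)\ge\delta s_*/2 .
\]
It remains to show that $|P(x,\zeta')-P(x,\zeta_0)|\le Cs_*$. If $s_*=\eps m\delta$, this follows from $|\partial_\zeta P|\le Cm^2$. Otherwise we stopped at $\zeta=\zeta'$. Since $y$ is the cut point of $x'$ throughout the variation, $P(x',\zeta')=P(x,\zeta_0)$. The inequality then follows from the Lipschitz bound in Proposition \ref{p:cut}(b).
\end{proof}

\subsection{From the excess to the heat kernel}

\begin{proof}[Proof of Theorem \ref{t:surf}]
Let $\Phi(\eta)=\beta(\cos\eta)+\rho(\eta-\eta_0)^2$ be the function in \eqref{eq:gen}, and let $W(t)=\operatorname{meas}\{\Phi\le t\}$. If $x$ is a pole, put $\beta=0$; the excess at its cut point then vanishes identically.

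If $d<\iota/2$, then $\rho\ge\iota/2$. In this case $\Phi\asymp(\eta-\eta_0)^2$ and $W\asymp\sqrt t$, so \eqref{eq:gen} is (F2). Assume from now on that $d\ge\iota/2$.

For $\eta_0$ and $\eta_0+\delta$ in $[0,\pi]$ we have
\begin{equation}\label{eq:cos}
|\cos(\eta_0+\delta)-\cos\eta_0|\asymp|\delta|(\sin\eta_0+|\delta|).
\end{equation}
As $P$ is monotone, it follows that $\Phi(\eta_0+s\delta)\le Cs\,\Phi(\eta_0+\delta)$ for $0\le s\le1$. Hence $W(jt)\le CjW(t)$ for $j\ge1$. Consequently, for each fixed $c>0$,
\begin{equation}\label{eq:W}
\int_0^\pi e^{-c\Phi/t}\,d\eta\asymp W(t).
\end{equation}

Let $v$ make the angle $\eta=\eta_0+\delta$ with $U$, and let $R\in I$. Proposition \ref{p:exc2}, Lemma \ref{l:rho} and \eqref{eq:cos} give
\[
\E_{x,y}(\gamma_v(R))\ge c\,\Phi(\eta_0+\eps'\delta)
\]
for a fixed $\eps'>0$. They also give $\E_{x,y}(\gamma_v(R))\le C\Phi(\eta)$ when $v$ lies in a closed half circle from $U$ to $-U$ that contains $w$. Now \eqref{eq:gen} follows from Lemma \ref{l:laplace} and \eqref{eq:W}.

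Under (N), Proposition \ref{p:cut}(c) and \eqref{eq:cos} give $\Phi\asymp(\rho+m^2\sin^2\eta_0)\delta^2+m^2\delta^4$, where $m=m(x)$. Thus
\[
W(t)^2\asymp\frac t{t+\rho+m^2\sin^2\eta_0+m\sqrt t},
\]
which is \eqref{eq:closed}.

Suppose that (N) fails. If $M$ is oblate, then $K(a)-K(a-\eps)=O(\eps^4)$, and Corollary \ref{c:surf}(ii) contradicts \eqref{eq:closed}. Its proof below uses only \eqref{eq:gen}. If $M$ is prolate, it contains a round hemisphere centered at a pole. Take $x$ and $y$ antipodal on the boundary of this hemisphere. Then $\Phi$ vanishes on an interval, so $e^{d^2/4t}p_t\asymp t^{-3/2}$. This again contradicts \eqref{eq:closed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:surf}]
We treat $w=U$; the case $w=-U$ is the same. Thus $\rho=\eta_0=0$. In case (i), Proposition \ref{p:cut}(c) gives $\Phi\asymp\eta^4$, so $W\asymp t^{1/4}$.

In case (ii), $L(\eta)=b\,(\phi(b\cos\eta)-\phi(b))$. Since $k$ is monotone,
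\[
c\,\big(k(b^2)-k(\tfrac{X+b^2}2)\big)\le f(X)-f(b^2)\le C\,\big(k(b^2)-k(X)\big).
\]
Take $\nu=b\cos\eta$ in \eqref{eq:phi}, with $\eta$ small. Then $b^2-X\le C\eta^2$ for all $\vartheta$, and $b^2-X\ge c\eta^2$ for $\pi/4\le\vartheta\le3\pi/4$. Moreover $b^2-m(a-\eps)^2\asymp\eps^2$. Therefore
\[
c\,\eta^2\big(K(a)-K(a-c\eta)\big)\le\Phi(\eta)\le C\eta^2\big(K(a)-K(a-C\eta)\big).
\]
Both $\Phi$ and $K(a)-K(a-\cdot)$ are monotone, so $W(t)\asymp\eps(t)$.

In case (i), and in case (ii) with finite order, $\Phi>0$ on $(0,\pi]$. By Proposition \ref{p:exc2} the minimizer is then unique, and Remark \ref{r:limit} gives the limits.
\end{proof}

\begin{remark}\label{r:local}
The equatorial statement also holds in the setting of \cite{BJ}, where the symmetry is only local. Suppose $K$ is non-decreasing from each pole to the equator, and $K''(a)\ne0$. In each hemisphere $T(\nu)>T(b)$ for $|\nu|<b$, because $f$ is strictly decreasing. Hence the equatorial arc of length $T(b)$ is the only minimizer between its ends. The formula in Remark \ref{r:limit} depends only on the metric near this arc. So $M$ may be replaced by the double of one hemisphere.
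\end{remark}

\section{Proof of Theorem \ref{t:ell}}\label{s:ell}

Let $M=\{x\in\R^{n+1}:\ip{Bx}x=1\}$, where $B^{-1}$ has eigenvalues $a_0\ge\dots\ge a_n>0$. Constants in this section depend only on $n$ and on bounds for the $a_i$, unless we say otherwise.

\subsection{Jacobi fields and the cut point}

The algebra in this subsection is classical in substance; compare \cite{Mos} and \cite[Proposition 5.1]{IK}. We derive it in a form that is uniform in the axes.

The symmetric matrix $\Lambda_x=B^{-1}-x\otimes x$ annihilates the normal $Bx$. On $T_xM$ it is the inverse of the compression $B_x$ of $B$ to $T_xM$. Its eigenvalues on $T_xM$ are the elliptic coordinates of $x$, and they interlace the $a_i$. Let $\ell(x)\in[a_n,a_{n-1}]$ be the smallest one, and put
\[
A_x=\Lambda_x-\ell(x)\ge0\quad\text{on }T_xM .
\]
Since $\mathsf S_x=B_x/|Bx|$, the quadratic forms $A_x$ and $\kappa_x-\mathsf S_x$ are comparable. If $x^\top$ denotes the tangential part of $x$, then
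\begin{equation}\label{eq:nabla}
\nabla_Z\Lambda=-(Z\otimes x^\top+x^\top\otimes Z).
\end{equation}

Let $\gamma=\gamma_v$ start at $x$, and write $\ell=\ell(x)$. Then $\ddot\gamma=-\mu B\gamma$, where $\mu=\ip{B\dot\gamma}{\dot\gamma}/|B\gamma|^2\asymp1$. Identify the tangent spaces along $\gamma$ by parallel transport. By \eqref{eq:nabla}, the compression of $\Lambda$ to $\dot\gamma^\perp$ is constant. It equals $\ell+D$, where $D\ge0$ is the compression of $A_x$ to $v^\perp$.

By the Gauss equation, the curvature operator on $\dot\gamma^\perp$ is $\mu$ times the Schur complement of $B_\gamma$ with respect to $\dot\gamma$. That Schur complement is $(\ell+D)^{-1}$. So the normal Jacobi fields vanishing at $x$ are $J_D(s)\dot v$, with $\dot v\perp v$, where for $\beta\ge0$
\[
\ddot J_\beta+\frac\mu{\ell+\beta}J_\beta=0,\qquad J_\beta(0)=0,\qquad\dot J_\beta(0)=1 .
\]
We write $u=J_0$.

Call $x$ \emph{regular} if the $a_i$ are distinct and $a_n<\ell(x)<a_{n-1}$. When the $a_i$ are distinct, regular points are dense. For regular $x$, put
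\[
\Gamma=(B^{-1}-\ell)^{-1},\qquad Q(y)=\ip{\Gamma y}y-1 .
\]
On $\R^{n+1}$ we have $\det(\Lambda_y-\ell)=-\det(B^{-1}-\ell)\,Q(y)$. By interlacing, $Q(y)=0$ if and only if $\ell(y)=\ell$. In that case $y$ is regular, and $\ker A_y$ is the line spanned by $\ee_y=\Gamma y/|\Gamma y|$. This line is normal to $\{Q=0\}$. We use the following result.

\begin{theorem}[see {\cite[\S\S3, 6 and Theorem 7.1]{IK}}]\label{t:IK}
Let the $a_i$ be distinct. Along a generic geodesic, the coordinate $\ell(\gamma(s))$ oscillates between the ends of an interval. The cut time is the time of one complete oscillation, that is, the time at which the total variation of $\ell(\gamma(s))$ reaches twice the length of the interval. Two initial vectors that are symmetric with respect to the hyperplane $d\ell=0$ have the same cut point.
\end{theorem}

For regular $x$, this hyperplane is $\ee_x^\perp$.

\begin{lemma}\label{l:dpsi}
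Let $x$ be regular. The map $\Psi$ is smooth on $S_xM$, takes values in $\{Q=0\}$, and is invariant under reflection in $\ee_x^\perp$. Put $y=\Psi(v)$ and $V=\dot\gamma_v(\tau(v))$. There are a number $k\in[-C,-c]$ and an isomorphism $\dot v\mapsto\omega$ from $v^\perp$ to $V^\perp$, both smooth in $v$, such that
\begin{equation}\label{eq:dpsi}
d\Psi(\dot v)=A_y\omega,\qquad\nabla_{\dot v}V=k\omega+O(|A_y\omega|),\qquad\ip{A_y\omega}\omega\le C\ip{A_x\dot v}{\dot v}.
\end{equation}
Moreover, $\ip V{\ee_y}\neq0$ if and only if $\ip v{\ee_x}\ne0$.
\end{lemma}

\begin{proof}
Put $Z=\ip{\Gamma\dot\gamma}{\dot\gamma}$. Since $\Gamma B=(\Gamma-B)/\ell$, along $\gamma$ we have
\[
\ddot Q=2Z-2(\mu/\ell)Q,\qquad\dot Z=-(\mu/\ell)\dot Q .
\]
If $u_2$ solves the same equation as $u$, the pair $(uu_2,\dot u\dot u_2)$ satisfies this system too. Choosing $u_2(0)=\dot Q(0)$ and $\dot u_2(0)=Z(0)$, we get $Q(\gamma)=uu_2$.

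If $\ip v{\ee_x}\ne0$, then $u_2(0)\ne0$, and the zeros of $u$ and $u_2$ alternate. So the first positive zero of $u$ is the second return of $\ell(\gamma(s))$ to its initial value. For generic $v$, this is the cut time by Theorem \ref{t:IK}. By continuity, $\tau(v)$ is the first positive zero of $u$ for every $v$. The first sentence of the lemma follows.

Integrating the derivative of $u\dot J_\beta-\dot uJ_\beta$ gives
\[
J_\beta(\tau)=\beta g(\beta),\qquad g(\beta)=\frac1{\ell(\ell+\beta)|\dot u(\tau)|}\int_0^\tau\mu\,uJ_\beta\,ds .
\]
By Sturm comparison $J_\beta>0$ on $(0,\tau)$. So $g\asymp1$ on $[0,a_0]$, by compactness of the set of data in these equations. Put $\omega=g(D)\dot v$. The compression of $A_y$ to $V^\perp$ is $D$, which gives the third relation in \eqref{eq:dpsi}.

Next, $\nabla_{\dot v}V=\dot J_D(\tau)\dot v=\hat k(D)\omega$, where $\hat k(\beta)=\dot J_\beta(\tau)/g(\beta)$ is uniformly Lipschitz. Since $|D\omega|\le|A_y\omega|$, the second relation holds with $k=\hat k(0)=\dot u(\tau)/g(0)$.

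Each of the conditions $\ip v{\ee_x}\ne0$ and $\ip V{\ee_y}\ne0$ says that $D$ is invertible. So they are equivalent. Finally, $d\Psi(\dot v)$ and $A_y\omega$ have the same projection $D\omega$ on $V^\perp$, and both are orthogonal to $\ee_y$. They are therefore equal when $\ip V{\ee_y}\ne0$, and always by continuity.
\end{proof}

\subsection{The excess at a cut point}

\begin{lemma}\label{l:flow}
Let $x$ be regular, and let $y$ and $V$ be as in Lemma \ref{l:dpsi}. Let $\xi$ be the final unit velocity of a minimizing geodesic of length at least $\iota/8$ from a point $z$ to $y$. Then
\[
\E_{x,y}(z)\ge c\,\ip{A_y(\xi-V)}{\xi-V}.
\]
\end{lemma}

\begin{proof}
Move $z$ towards $y$ until $d(z,y)=\iota/8$. The field $\xi=\nabla d(z,\cdot)$ is then smooth, with bounded derivative, on the ball of radius $\iota/16$ about $y$. We keep $x$ and $z$ fixed and vary $v$, so that $y$ and $V$ vary too. Put
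\[
X=\xi-V,\qquad N=\ip{A_yX}X,\qquad G=\E_{x,y}(z),\qquad f=\ip V{\ee_y}.
\]
We may assume that initially $N>0$ and, by continuity, $f\ne0$.

Where $f\neq0$ and $y$ is in the ball, define a vector field $\dot v$ on $S_xM$ by
\[
\omega=-X+\frac{\ip XV}f\,\ee_y\ \in V^\perp .
\]
Follow its integral curve, with parameter $\sigma$. Since $A_y\omega=-A_yX$, formula \eqref{eq:dpsi} and the first variation formula give
\[
\dot y=-A_yX,\qquad\dot G=\ip X{\dot y}=-N,\qquad\nabla_\sigma X=-k\omega+O(|A_yX|).
\]
The function $\ell(y)$ is constant along the curve, so \eqref{eq:nabla} also computes $\nabla_\sigma A_y$. Using $|A_yX|^2\le CN$, we obtain
\[
\dot N=2\ip{A_yX}{\nabla_\sigma X}-2\ip{\dot y}X\ip yX=2kN+O(|A_yX|^2)+2N\ip yX=O(N).
\]
Also $|\dot y|\le C$. Hence there is a uniform $\sigma_0>0$ such that, as long as the curve exists and $\sigma\le\sigma_0$, the point $y$ stays in the ball of radius $\iota/32$ and $N\ge N(0)/2$.

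The curve cannot approach the set $\{f=0\}$ in this time. Indeed $\ip XV=-|X|^2/2$, so
\[
f\dot f=kf\ip\omega{\ee_y}+O(|f|)=\tfrac12|k|\,|X|^2+O(|f|).
\]
Here the error constant may depend on $x$ and on the ellipsoid. Since $|X|^2\ge cN(0)>0$, the function $f^2$ increases whenever it is small enough. So the curve exists on $[0,\sigma_0]$. As $G(\sigma_0)\ge0$, we conclude that $G(0)\ge\sigma_0N(0)/2$.
\end{proof}

\begin{proposition}\label{p:excn}
On every ellipsoid, for all $x$, all $v,w\in S_xM$ and all $R\in I$,
\[
\E_{x,\Psi(w)}(\gamma_v(R))\asymp\ip{A_x(v-w)}{v-w}.
\]
\end{proposition}

\begin{proof}
Both sides are continuous in $B$, $x$, $v$ and $w$, and our constants are uniform. So we may assume that $x$ is regular. Put $z=\gamma_v(R)$.

The point $\Psi(w)$ is regular, and $x$ is its cut point along the reversed geodesic, which arrives with velocity $-w$. The minimizing geodesic from $z$ to $x$ arrives with velocity $-v$. Lemma \ref{l:flow}, with the two points exchanged, gives the lower bound.

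For the upper bound, note that neither side changes when $w$ is reflected in $\ee_x^\perp$. So we may assume that $v$ and $w$ lie in one closed hemisphere bounded by $\ee_x^\perp$. Join $v$ to $w$ in this hemisphere by the path $w_\sigma$, $0\le\sigma\le1$, whose projection on $\ee_x^\perp$ is affine in $\sigma$. This path is smooth for $0<\sigma<1$, and
\[
\ip{A_x\dot w_\sigma}{\dot w_\sigma}=\ip{A_x(v-w)}{v-w}=:N_0 .
\]
Put $y=\Psi(w_\sigma)$ and $G(\sigma)=\E_{x,y}(z)$. Then $G(0)=0$ and $d(z,y)\ge5\iota/8$. Almost everywhere $\dot G=\ip X{A_y\omega}$, with $X=\xi-V$ as in Lemma \ref{l:flow}. The Cauchy--Schwarz inequality, that lemma and \eqref{eq:dpsi} give
\[
\dot G\le\ip{A_yX}X^{1/2}\ip{A_y\omega}\omega^{1/2}\le C\sqrt{GN_0}.
\]
Hence $G(1)\le CN_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ell}]
If $d<\iota/2$, then $A\asymp\mathrm{Id}$ and $\lambda\asymp\sqrt t$, so \eqref{eq:ell} is (F2). Otherwise, Proposition \ref{p:excn} and Lemma \ref{l:rho} give
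\[
\E_{x,y}(\gamma_v(R))\asymp\ip{A(v-w)}{v-w}\qquad(v\in S_xM,\ R\in I).
\]
The theorem follows from Lemma \ref{l:laplace} and Lemma \ref{l:int} below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ell}]
If $\rho>0$, the claim is the usual expansion off the cut locus. If $\rho=0$, then $\ker A=T$, and $\det(A+\lambda)\asymp\lambda^k$ as $\lambda\to0$. By \eqref{eq:lambda}, $\lambda\asymp t$ when $w\not\perp T$, and $\lambda\asymp\sqrt t$ when $w\perp T$. Substituting in \eqref{eq:ell} gives the exponents. The limits exist by Remark \ref{r:limit}.
\end{proof}

\appendix
\section{An integral over the sphere}\label{a:int}

The integral below is a Fisher--Bingham normalizing constant. Shifting the quadratic form by a scalar is a familiar step in saddlepoint approximations of such constants \cite{KW}. We need a version that is uniform in the form.

\begin{lemma}\label{l:int}
Let $A\ge0$ be a symmetric operator on $\R^n$, let $|w|=1$, and let $t>0$. Equation \eqref{eq:lambda} has a unique positive root $\lambda$. For each $c_0>0$,
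\[
\int_{S^{n-1}}e^{-c_0\ip{A(v-w)}{v-w}/t}\,dv\asymp\frac{t^{n/2-1}\lambda}{\sqrt{\det(A+\lambda)}},
\]
with constants depending only on $n$ and $c_0$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:lambda} increases from $0$ to $\infty$, so the root exists and is unique. Put $\tilde A=A+\lambda$ and $\delta=v-w$. On the sphere $|\delta|^2=-2\ip w\delta$. By Cauchy--Schwarz and \eqref{eq:lambda},
\[
\lambda|\delta|^2\le2\big(t\ip{\tilde A\delta}\delta\big)^{1/2}\le\tfrac12\ip{\tilde A\delta}\delta+2t .
\]
Hence
\[
\tfrac12\ip{\tilde A\delta}\delta-2t\le\ip{A\delta}\delta\le\ip{\tilde A\delta}\delta .
\]
It therefore suffices to prove the estimate with $\tilde A$ in place of $A$ in the exponent, for every $c_0$.

Substitute $\delta=\sqrt t\,\tilde A^{-1/2}q$. Put $\nu=\lambda t^{-1/2}\tilde A^{-1/2}w$ and $H=\lambda\tilde A^{-1}$. Then $|\nu|=1$, $0<H\le\mathrm{Id}$, and
\[
|v|^2-1=\frac t\lambda\big(2\ip\nu q+\ip{Hq}q\big).
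\]
By the coarea formula, the integral equals
\[
\frac{t^{n/2-1}\lambda}{\sqrt{\det\tilde A}}\int_\Sigma\frac{e^{-c_0|q|^2}}{|\nu+Hq|}\,dS(q),\qquad\Sigma=\{q:\ 2\ip\nu q+\ip{Hq}q=0\}.
\]
We show that the integral over $\Sigma$ is comparable to $1$.

Let $q'\perp\nu$ with $|q'|\le1/4$. The function defining $\Sigma$ is non-negative at $q'$ and negative at $q'-\nu/2$. So the projection of $\Sigma\cap\{|q|\le1\}$ on $\nu^\perp$ contains the ball of radius $1/4$. On this part of $\Sigma$ we have $|\nu+Hq|\le2$. This gives the lower bound.

On $\Sigma$ we have $\ip{\nu+Hq}q=\frac12\ip{Hq}q\ge\frac12|Hq|^2$. If $|\nu+Hq|\le1/2$, then $|Hq|\ge1/2$, and so $|\nu+Hq|\ge1/(8|q|)$. Thus $|\nu+Hq|^{-1}\le2+8|q|$ everywhere on $\Sigma$. Since $\Sigma$ bounds a convex body, its area inside the ball of radius $R$ is at most $C_nR^{n-1}$. This gives the upper bound.
\end{proof}

\end{document}
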